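# A short proof of the structure theorem for Delsarte fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heijne and Kloosterman showed that, after a cyclic base change, a Delsarte fibration is a cyclic pull-back of a fibration with at most three singular fibres. They also described the singular fibres and related the genus one case to Fastenberg's surfaces. We derive these results from one substitution and one observation: at a singular point of a fibre, the four terms of the equation are proportional to the affine relation among the four exponents.

## 1. Statements

Let $K$ be algebraically closed of characteristic zero. In affine coordinates, a *Delsarte fibration* $S$ is the projection to the $t$-line of a surface

$$
f=\sum_{i=1}^4 c_i\,t^{e_i}x^{a_i}y^{b_i}=0,\qquad c_i\in K^*,
$$

whose generic fibre is geometrically irreducible, of geometric genus $g$. We allow negative exponents and ignore monomial factors. Fibrations are taken up to birational equivalence over the base. Their *fibres* are those of the relatively minimal smooth projective model. A fibre is *semistable* if it is reduced and has at worst nodes.

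A fibration of genus $0$ is birationally a product by Tsen's theorem, so we assume $g\ge1$. The points $p_i=(a_i,b_i)$ are then not all collinear, since otherwise the generic fibre would be a translate of a one-dimensional torus. Hence the *relations*, meaning the vectors $z\in K^4$ with

$$
\sum z_i=\sum a_iz_i=\sum b_iz_i=0,
$$

form a line. Let $k\in\mathbf Z^4$ be a primitive vector spanning it, and put

$$
n=\sum k_ie_i,\qquad u_0=\prod_{k_i\ne0}(k_i/c_i)^{k_i}.
$$

Choose the sign of $k$ so that $n\geq 0$. The hypothesis $\det A\neq0$ on the exponent matrix in [HK] says that $(a_i)$, $(b_i)$, $(e_i)$ and $(1,1,1,1)$ are linearly independent. It is therefore equivalent to $n\ne0$.

We have $k_i=0$ exactly when the other three points are collinear. Up to renumbering there are three configurations:

- **(i)** $p_1=p_2$. Then $k=(1,-1,0,0)$.
- **(ii)** $p_1,p_2,p_3$ are distinct and collinear. Then $k_4=0$ and $k_1k_2k_3\ne0$.
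- **(iii)** No three of the points are collinear. Then all $k_i\neq0$.

**Theorem 1 (structure theorem).** *If $n=0$, then $S$ becomes a product after a base change $t=s^N$. Suppose $n>0$. Choose $r\in\mathbf Z^4$ with $\sum k_ir_i=1$, and let $S_0$ be the fibration over the $u$-line given by*

$$
f_0=\sum_{i=1}^4 c_i\,u^{r_i}x^{a_i}y^{b_i}=0 .
$$

**(a)** *For some $N\ge1$, the pull-back of $S$ by $t=s^N$ is isomorphic to the pull-back of $S_0$ by $u=s^{Nn}$.*

**(b)** *$S_0$ has genus $g$ and has no singular fibre outside $u=0,u_0,\infty$. The singular fibres of $S$ over $K^*$ lie over $t^n=u_0$ and are mutually isomorphic.*

**(c)** *In case* (i), *$S$ is isotrivial. In case* (ii), *a birational monomial change of coordinates gives an equation $y^b=h(x,t)$, where $b\ge 2$ and $h$ is a trinomial with three distinct exponents of $x$. In case* (iii), *and in case* (ii) *with $b=2$, every fibre over $K^*$ is semistable.*

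For an elliptic surface over $\mathbf P^1$, let $\varepsilon_v$ be the Euler number of the fibre at $v$. Let $\phi_v$ be its conductor exponent, which is $0$, $1$ or $2$ for a smooth, multiplicative or additive fibre. Put $\nu_v=\nu$ if the fibre has type $I_\nu$ or $I_\nu^*$, and $\nu_v=0$ otherwise. Fastenberg's invariant [Fa] is

$$
\gamma=\sum_{v\ne0,\infty}\Big(\phi_v-\frac{\varepsilon_v}{6}\Big)-\frac{\nu_0+\nu_\infty}{6}.
$$

**Theorem 2 (genus one).** *Let $S$ be a Delsarte fibration of genus $1$ with nonconstant $j$-invariant. We do not assume that it has a section.*

**(a)** *Every singular fibre of $S$ over $K^*$ has type $I_\nu$.*

**(b)** *After a base change $t=s^N$, the fibration $S$ is the pull-back by $u=s^{Nn}$ of a rational elliptic surface $E$ with $\gamma(E)<1$. The surface $E$ has at most one singular fibre over $K^*$, and this fibre has type $I_\nu$.*

## 2. Previous work and what is new

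Heijne first obtained the link with Fastenberg's surfaces through his classification of elliptic Delsarte surfaces [He]. Heijne and Kloosterman then proved the structure theorem and deduced that link from it. Theorem 1 contains [HK, Propositions 2.12, 2.14 and 2.15]. Theorem 2 is [HK, Theorem 2.16] together with its corollaries, in the form announced in their introduction (see Remark 3). I know of no other proof of the full structure theorem.

What is new here is the proof. It uses no result of [HK], and it replaces their steps as follows.

| Step in [HK] | Here |
|---|---|
| Reduce to a "minimal" fibration, cover it by a Fermat surface, build an automorphism prime by prime, and take a quotient | Write down $S_0$ and check identity (1) |
| Study a plane pencil, with equisingularity and simultaneous resolution at its base points | Identity (2), valid on the torus and on its boundary |
| Compute the length of a Jacobian scheme | Use the uniqueness of the relation a second time |
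| Treat cubics and quartics case by case | One Vandermonde determinant |

The argument also shows that $S_0$ can be taken to be an explicit Delsarte fibration.

The ideas have precedents. The vector $k$, and the use of an automorphism of order $b\ge3$ to force constant $j$, appear in [HK]. Compactifying a curve by its Newton polygon goes back to Khovanskii [Kh]. The computation of $u_0$ on the torus is that of the discriminant of a circuit [GKZ, Ch. 9]. A Bézout vector such as $r$ is used in toric models of hypergeometric motives [RV, §3]. The Morse singularity of such families is described in [DKK, Proposition 2.13], [RV] and [GR]. We use none of these results as a black box.

We do use textbook facts about the toric surface of a polygon [Fu], minimal models, and elliptic surfaces [SS]. They are stated where needed.

## 3. The base change

The vector $e-nr$ is orthogonal to $k$. It is therefore a rational combination of $(a_i)$, $(b_i)$ and $(1,1,1,1)$. Clearing denominators gives integers $N\ge1$ and $\alpha,\beta,\delta$ with

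$$
Ne_i=Nnr_i+\alpha a_i+\beta b_i+\delta\qquad(i=1,\dots,4).
$$

Term by term, this says

$$
f(x,y,s^N)=s^{\delta}\,f_0(s^\alpha x,\;s^\beta y,\;s^{Nn}).\tag{1}
$$

This proves Theorem 1(a), and $N$ may be replaced by any positive multiple. If $n=0$, the same identity shows that the pull-back of $S$ is a product. From now on $n>0$.

## 4. The singular fibres

### The model

Let $\Delta$ be the convex hull of the $p_i$, and let $X$ be its projective toric surface. The equation $f=0$ defines a flat projective family $\mathcal C\subset X\times K^*$ of curves $C_t$, $t\in K^*$. We need two facts, both immediate from the construction of $X$.

1. $X$ has one torus-fixed point for each vertex of $\Delta$. The curve $C_t$ contains it if and only if the coefficient of the corresponding monomial in $f(\cdot,\cdot,t)$ is zero.

2. The rest of $X$ is covered by charts $\{(x,y)\in K^*\times K\}$, one for each edge of $\Delta$. To obtain the chart, make a monomial change of $x,y$ and divide $f$ by a monomial, so that the edge lies on the horizontal axis and $\Delta$ lies above it. Then $\min b_i=0$, and $C_t$ is given in the chart by $f=0$.

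These operations do not change $c_i$, $e_i$ or $k$, so we keep the same notation in every chart.

In case (ii), the chart of the edge through $p_1,p_2,p_3$ has $b_1=b_2=b_3=0$. Put $b=b_4$. Dividing by $c_4t^{e_4}x^{a_4}$ turns the equation into $y^b=h(x,t)$, as claimed in Theorem 1(c). Since $g\ge1$, we have $b\geq2$.

**Lemma.** *If $t^n\ne u_0$, then $C_t$ is smooth. In cases* (ii) *and* (iii) *the surface $\mathcal C$ is smooth. Every singular point of a curve $C_t$ has formal equation $\eta^b=\xi^2$ in case* (ii), *and is a node in case* (iii).

*Proof.* A vertex coefficient can vanish only in case (i), and only when $c_1t^{e_1}+c_2t^{e_2}=0$. This is the equation $t^n=u_0$. So in all the situations covered by the lemma, $C_t$ misses the fixed points.

Let $(x,y)$ be a singular point of $C_t$ in an edge chart. Let

$$z_i=c_it^{e_i}x^{a_i}y^{b_i}$$

be the values of the four terms there. They are not all zero, because $x\neq0$ and some $b_i=0$. The equations $f=x\partial_xf=y\partial_yf=0$ say precisely that $z$ is a relation. Hence

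$$
z=\lambda k\qquad\text{for some }\lambda\in K^*.\tag{2}
$$

Everything follows from this identity.

*The value of $t$.* Since $k$ is a relation,

$$
t^n=\prod_{k_i\ne0}(z_i/c_i)^{k_i}=\lambda^{\sum k_i}\,u_0=u_0 .
$$

The first equality also holds when $y=0$: every index with $k_i\ne0$ then has $z_i\neq0$, and so $b_i=0$.

*The total space.* At the singular point, $t\partial_tf=\sum e_iz_i=\lambda n\ne0$. Thus $\mathcal C$ is smooth there. It is also smooth at every smooth point of a fibre.

*Case* (ii). Here $z_4=0$ and $z_1z_2z_3\ne0$. This forces $y=0$ and $b_1=b_2=b_3=0$. So we are in the chart with equation $y^b=h$, and $x$ is a multiple root of $h(\cdot,t)$. A root of multiplicity at least three would give

$$\sum_{i=1}^3a_i^{\,m}z_i=0\qquad(m=0,1,2).$$

This is impossible, since the Vandermonde determinant of $a_1,a_2,a_3$ is nonzero. The root is therefore double, and the singularity is $\eta^b=\xi^2$.

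*Case* (iii). Here all $z_i\neq0$, so $y\ne0$. The Hessian of $f$ with respect to $x\partial_x,y\partial_y$ is the linear map

$$w\longmapsto\lambda\sum k_i\langle p_i,w\rangle\,p_i .$$

Let $w$ be in its kernel. We also have $\sum k_i\langle p_i,w\rangle=0$, because $\sum k_ip_i=0$. Thus $(k_i\langle p_i,w\rangle)_i$ is again a relation, and so is a multiple of $k$. As no $k_i$ vanishes, $\langle p_i,w\rangle$ is independent of $i$. The $p_i$ are not collinear, so $w=0$. The Hessian is nondegenerate and the point is a node. ∎

### Proof of Theorem 1(b) and (c)

The generic fibre of $\mathcal C$ is smooth. It misses the fixed points, so it contains no boundary curve of $X$. It is therefore the smooth projective model of the generic fibre of $S$. By the lemma, $S$ has a smooth fibre at every $t\in K^*$ with $t^n\ne u_0$.

By (1), $S_0$ is a Delsarte fibration of genus $g$. It has the same $k$ and $u_0$ as $S$, and its value of $n$ is $1$. So the previous paragraph shows that $S_0$ has no singular fibre outside $0,u_0,\infty$. Both base changes in (1) are étale over $K^*$. Hence the fibre of $S$ at $t\in K^*$ is isomorphic to the fibre of $S_0$ at $t^n$. This proves (b).

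In case (i), $f$ is a trinomial in $x,y$ with non-collinear exponents. Rescaling $x$, $y$ and $f$ over $\overline{K(t)}$ makes its three coefficients equal to $1$. Thus $S$ is isotrivial.

The equation in case (ii) was found above. In case (iii), and in case (ii) with $b=2$, the lemma shows that $\mathcal C$ is a smooth surface with reduced nodal fibres. The minimal model is obtained by contracting $(-1)$-curves in fibres. In a reduced fibre, such a curve meets the rest of the fibre once, transversally. Contracting it leaves the fibre reduced and nodal. This proves (c). ∎

## 5. Proof of Theorem 2

**(a)** Since $j$ is nonconstant, Theorem 1 excludes both $n=0$ and case (i).

In case (ii), let $\zeta$ be a primitive $b$-th root of unity. For general $t$, the map $y\mapsto\zeta y$ is an automorphism of order $b$ of the smooth genus one curve $C_t$. It fixes $(x_0,0)$ for any root $x_0\in K^*$ of $h(\cdot,t)$. If $b\geq3$, this forces $j\in\{0,1728\}$, a contradiction. So $b=2$.

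By Theorem 1(c), every fibre over $K^*$ is semistable. The semistable singular fibres in Kodaira's list are those of type $I_\nu$.

**(b)** Let $E$ be the Jacobian fibration of $S_0$. By (1), its $j$-invariant is nonconstant, so part (a) applies to $S_0$. The fibres of $S_0$ over $K^*$ are reduced. Thus $S_0$ has sections étale-locally there, and has the same fibres there as $E$. It follows that $E$ is smooth over $K^*\setminus\{u_0\}$ and has type $I_\nu$ at $u_0$, for some $\nu\geq0$.

If $\nu=0$, then $\gamma(E)\le0$. Otherwise $\gamma(E)\le1-\nu/6$. In both cases $\gamma(E)<1$.

To see that $E$ is rational, put $\chi=\chi(\mathcal O_E)$. We use the following standard facts for an elliptic surface with section over $\mathbf P^1$ and nonconstant $j$ [SS]:

- $\sum\varepsilon_v=12\chi>0$ and $h^{1,1}=10\chi$;
- the fibre at $v$ has $\varepsilon_v-\phi_v+1$ components, so the Shioda–Tate formula gives $\rho\ge2+\sum(\varepsilon_v-\phi_v)$ for the Picard number;
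- the surface is rational if $\chi=1$.

From $\rho\le h^{1,1}$ we get

$$
2\chi+2\le\sum_v\phi_v=\phi_0+\phi_{u_0}+\phi_\infty\le5 .
$$

Hence $\chi=1$, and $E$ is rational.

It remains to find a section after base change. The four $p_i$ are distinct, so at most one edge of $\Delta$ contains three of them. Choose an edge containing exactly two, say $p_1$ and $p_2$. In its chart, setting $y=0$ gives

$$c_1t^{e_1}x^{a_1}+c_2t^{e_2}x^{a_2}=0,\qquad a_1\ne a_2 .$$

Take $N$ in (1) divisible by $a_1-a_2$. With $t=s^N$, this equation has a solution $x\in K(s)^*$. The pull-back of $S$ thus has a section, and is isomorphic to its own Jacobian. By (1), that Jacobian is the pull-back of $E$ by $u=s^{Nn}$. ∎

## 6. Remarks

**1. Exactly three singular fibres.** In characteristic zero, a non-isotrivial fibration of genus $g\ge1$ over $\mathbf P^1$ has at least three singular fibres [Be]. So if $S$ is not isotrivial, the fibres of $S_0$ at $0,u_0,\infty$ are all singular. The map $u=s^{Nn}$ is totally ramified over two of these points.

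**2. Minimal fibrations.** The trichotomy in [HK] is stated for equations $m_1+m_2+m_3+tm_4$ with $n\neq0$, where the $m_i$ are monomials in $x,y$. For these, $k_4=n\ne0$. So the monomial carrying $t$ is one of the two equal monomials in case (i), and one of the three collinear ones in case (ii). Theorem 1(c) therefore gives their normal forms

$$m_1+m_2+(1+t)m_3=0,\qquad y^b=x^{d_1}+x^{d_2}+tx^{d_3}.$$

Replacing $y$ by $y/x^M$ for large $M$ makes the distinct integers $d_i$ nonnegative.

**3. The first base change is necessary.** Corollary 2.18 of [HK] is worded without the base change $t=s^N$, although their introduction and the paragraph preceding the corollary include it. For pull-backs by power maps it cannot be omitted, even for minimal fibrations. Consider

$$S:\ y^2=x^3+tx^2+x .$$

Its singular fibres are $I_1$ at $t=\pm2$ and $I_4^*$ at $\infty$, so $\gamma(S)=1$. Suppose $S$ is the pull-back of an elliptic surface by $u=t^m$. Then $\{\pm2\}$ is stable under the $|m|$-th roots of unity, so $|m|\le2$. A ramified quadratic base change turns both $I_2$ and $I_2^*$ into $I_4$, and so never produces $I_4^*$. Hence $|m|=1$, and that surface also has $\gamma=1$.

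In particular, $t\mapsto-t$ does not lift to an involution of $S$. The quotient step in the proof of [HK, Proposition 2.14] would need such a lift. Identity (1) avoids this difficulty. It gives

$$S_0:\ y^2=x^3+ux^2+ux,\qquad t=s^2,\quad u=s^4 .$$

This surface has fibres $III$, $I_1$, $I_2^*$ at $u=0,4,\infty$, and $\gamma(S_0)=\tfrac12$.
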